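\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mrt}{\mathcal{M}^{\mathrm{rt}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ewt}{ewt}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremintro}{Theorem}
\newtheorem{conjectureintro}{Conjecture}

\title{Weierstrass loci of low weight via tails of genus three}
\author{Claude}
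\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the loci of pointed curves of genus $g$ with a given Weierstrass semigroup. We show that if the weight is less than $g/3$, then every component of such a locus has the expected dimension. This proves a conjecture of Pflueger in codimension at most $(g-4)/3$. The main step is to show that an arbitrary subvariety of $\M_{g,n}$ of codimension $c\le (g-4)/3$ degenerates to a general curve with at most $c$ tails of genus three attached.
\end{abstract}

\maketitle

\section*{Introduction}

To a point $y$ on a smooth projective curve $C$ of genus $g$ one attaches its \emph{Weierstrass semigroup} $S$, the set of pole orders at $y$ of functions regular on $C\setminus\{y\}$. It has exactly $g$ gaps $\gamma_1<\dots<\gamma_g$, and its \emph{weight} is
\[
\wt(S)=\sum_{i=1}^g(\gamma_i-i).
\]
The pointed curves with semigroup $S$ form a locally closed subvariety $\M^S_{g,1}\subseteq\M_{g,1}$. It is defined by a Schubert condition, so its components have codimension at most $\wt(S)$. A component for which equality holds is called \emph{dimensionally proper}.

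Eisenbud and Harris \cite{EH87} constructed a dimensionally proper component for every primitive semigroup of weight at most $g-2$, and in particular for every semigroup of weight at most $g/2$. Komeda \cite{Kom} treated primitive semigroups of weight $g-1$. Pflueger \cite{Pfl} introduced the \emph{effective weight} $\ewt(S)\le\wt(S)$, the number of pairs consisting of a minimal generator of $S$ and a larger gap. He showed that it also bounds the codimension from above, and made the following conjecture.

\begin{conjectureintro}[Pflueger]\label{conj}
If some component of $\M^S_{g,1}$ has codimension less than $g$, then every component has codimension exactly $\ewt(S)$.
\end{conjectureintro}

The constructions just mentioned smooth a well-chosen singular curve, and so they say nothing about components that stay away from that curve. Bounds valid for all components are known to be sharp for semigroups of particular shapes, see for instance \cite{Arb,CS,Diaz,Rau}. We obtain the expected dimension for all components and all semigroups whose weight lies in a range linear in the genus.

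\begin{theoremintro}\label{thmA}
Let $S$ be a numerical semigroup of genus $g\ge2$. Every component of $\M^S_{g,1}$ has codimension at least
\[
\min\left\{\wt(S),\floor{\tfrac{g-1}{3}}\right\}.
\]
In particular, if $\wt(S)<g/3$, then every component is dimensionally proper. Moreover, Conjecture~\ref{conj} holds for every $S$ such that $\M^S_{g,1}$ has a component of codimension at most $(g-4)/3$.
\end{theoremintro}

\noindent We do not prove Conjecture~\ref{conj} in the remaining codimensions. The constant $1/3$ in the statement on dimensionally proper components cannot be replaced by any constant greater than $1/2$, see \Cref{rem:sharp}. In essentially the same range, we also determine the closure of $\M^S_{g,1}$ (\Cref{cor:closure}) and show that the other Weierstrass points of its general member have weight one (\Cref{cor:unique}).

\medskip

To use limit linear series on an unknown component, one must know which singular curves lie in its closure. For Brill--Noether loci, this difficulty was overcome in codimension one by Eisenbud and Harris \cite{EH89} and in codimension two by Edidin \cite{Edi}, using test families and Harer's computations of the homology of $\M_g$. We follow their general plan, and prove a statement about arbitrary subvarieties.

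\begin{theoremintro}\label{thmB}
Let $Z\subseteq\M_{g,n}$ be a closed irreducible subvariety of codimension $c$, with $g\ge3c+4$. Then the closure of $Z$ in $\Mbar_{g,n}$ contains a curve of compact type whose components are a general pointed curve, some rational curves, and at most $c$ unmarked tails of genus three, each attached at a point of weight at most one.
\end{theoremintro}

\noindent A precise version is given in \Cref{thm:degeneration}. Homological stability forces the closure of $Z$ to contain curves with a tail of genus three. We then show that these tails cannot vary independently of the rest of the curve, as otherwise curves of genus three would carry a holomorphic family of affine or projective connections. Each tail thus accounts for one of the $c$ conditions defining $Z$.

\subsection*{Outline}
\Cref{sec:background} collects what we need about Weierstrass loci, limit linear series, and curves of genus three. In \Cref{sec:boundary}, we show that subvarieties of small codimension acquire a tail of genus three. In \Cref{sec:tails}, we study how this tail varies and prove Theorem~\ref{thmB}. Theorem~\ref{thmA} and its consequences are deduced in \Cref{sec:applications}.

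\section{Weierstrass loci}\label{sec:background}

We work over the complex numbers. Moduli spaces are regarded as stacks, and homology and cohomology have rational coefficients. We write $\EE$ for the Hodge bundle and $\lambda_i=c_i(\EE)$. We write $\Mrt_{g,n}\subseteq\Mbar_{g,n}$ for the open locus of curves with a smooth component of genus $g$.

\subsection{Schubert conditions}
The weight $\wt(y)$ of a point is the weight of its semigroup. It is the ramification weight of the canonical series at $y$, whose vanishing orders are $\gamma_i-1$. For semigroups $S,S'$ of genus $g$, write $S\preceq S'$ if $\gamma_i\le\gamma_i'$ for all $i$. Taking jets at $y$ makes $\EE$ a subbundle of the bundle of $(2g-2)$-jets of differentials, which is filtered by order of vanishing. The closed set
\begin{equation}\label{eq:DS}
D_S=\bigcup_{S'\succeq S}\M^{S'}_{g,1}
\end{equation}
is therefore locally the preimage of a Schubert variety of codimension $\wt(S)$, and all of its components have codimension at most $\wt(S)$. By \cite{Pfl}, every component $Z$ of $\M^S_{g,1}$ satisfies
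\begin{equation}\label{eq:upper}
\operatorname{codim}Z\le\ewt(S)\le\wt(S).
\end{equation}

\subsection{Limit linear series}\label{subsec:lls}
The \emph{adjusted Brill--Noether number} of a $g^r_d$ on a smooth pointed curve of genus $h$ is $\rho(h,r,d)=h-(r+1)(h-d+r)$ minus the sum of the ramification weights at the marked points. We use the following facts from \cite{EH86}.
\begin{enumerate}[label=(\alph*)]
\item On a general pointed curve, and on any pointed rational curve, every linear series has non-negative adjusted Brill--Noether number.
\item Suppose a one-parameter family of smooth pointed curves with a $g^r_d$ degenerates to a curve of compact type. After a base change and the insertion of chains of rational curves at the nodes, the $g^r_d$ specializes to a limit linear series. Its adjusted Brill--Noether number is at least the sum of those of the aspects, where nodes count as marked points.
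\end{enumerate}

\begin{lemma}\label{lem:tail}
Suppose that in \textup{(b)} the series is the canonical series of a curve of genus $g\ge4$, and that the special fiber has an unmarked tail $T$ of genus three attached at $q\in T$. Then the aspect on $T$ has adjusted Brill--Noether number at least $-\wt(q)$.
\end{lemma}
\begin{proof}
The aspect is a $g$-dimensional space of sections of $K_T((2g-6)q)$. Let $\gamma_1,\gamma_2,\gamma_3$ be the gaps at $q$. The $g$ largest vanishing orders at $q$ of sections of this bundle are
\[
g-4,\ g-3,\ \dots,\ 2g-8,\quad 2g-7+\gamma_1,\quad 2g-7+\gamma_2,\quad 2g-7+\gamma_3.
\]
So the ramification weight is at most $(g-3)(g-1)+\wt(q)$, while $\rho(3,g-1,2g-2)=(g-3)(g-1)$.
\end{proof}

\subsection{Curves of genus three}
Let $U\subseteq\M_{3,1}$ be the open set of pointed curves $(T,q)$ with $\wt(q)\le1$ and with no nontrivial automorphisms. It is a smooth variety. A general plane quartic has no hyperflexes and no nontrivial automorphisms, so the complement of $U$ is finite over a proper closed subset of $\M_3$. Hence this complement has codimension at least two, and $U$ contains the general fiber of $\M_{3,1}\to\M_3$.

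\begin{lemma}\label{lem:curves}
Let $b\in U$ and let $F\subsetneq U$ be Zariski closed. There is a complete irreducible curve $B\subseteq U$ through $b$ that is not contained in $F$.
\end{lemma}
\begin{proof}
We use coarse spaces. Choose $b'\in U\setminus F$ over a general point of $M_3$. The boundary of the Satake compactification of $M_3$ has codimension two, so the images of $b$ and $b'$ lie on a complete irreducible curve in $M_3$. Its preimage in $M_{3,1}$ is an irreducible projective surface with only finitely many points outside $U$. Take an irreducible curve on this surface through $b$ and $b'$ that avoids those points.
\end{proof}

Recall that a \emph{projective connection} on a Riemann surface assigns to each local coordinate $\zeta$ a holomorphic function $P_\zeta$, in such a way that $P_{\zeta'}=P_\zeta\,(d\zeta/d\zeta')^2+\{\zeta,\zeta'\}$, where the braces denote the Schwarzian derivative.

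\begin{lemma}\label{lem:genus3}
The following hold on $U$.
\begin{enumerate}[label=(\roman*)]
\item The cotangent line bundle $\psi$ at the marked point has no nonzero holomorphic section.
\item There is no holomorphic family of projective connections on the fibers of $U\to\M_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the object would extend to $\M_{3,1}$ by Hartogs' theorem.

For (i), we obtain a section $s$ of $\EE$ on $\M_3$. The hyperelliptic involution acts by $-1$ on differentials, so $s$ vanishes on the hyperelliptic divisor, whose class is $9\lambda_1$ \cite[Chapter 3]{HM}. Suppose $s\ne0$. By \Cref{lem:curves}, there is a non-constant map from a smooth complete curve $B$ to $\M_3$ whose image contains a non-hyperelliptic point where $s$ does not vanish. Then $\EE|_B$ has a line subbundle of degree at least $9\deg\EE|_B$. As $\deg\EE|_B>0$, the quotient has negative degree. This contradicts the semipositivity of $\EE$ \cite{Gri}.

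For (ii), we obtain a holomorphic section $\sigma$ of the bundle of projective connections over $\M_3$, which is an affine bundle modeled on the cotangent bundle. Let $\sigma_F$ be the smooth section given by Fuchsian uniformization. Then $\sigma_F-\sigma$ is a global $(1,0)$-form. The form $\bar\partial(\sigma_F-\sigma)$ can be computed with any local holomorphic section in place of $\sigma$, and is a nonzero constant multiple of the Weil--Petersson K\"ahler form \cite{McM,ZT}. Integrating over a complete curve contradicts Stokes' theorem.
\end{proof}

\section{Subvarieties of small codimension}\label{sec:boundary}

Let $\calC^n_g$ be the $n$-fold fiber power of the universal curve over $\M_g$. We first show that subvarieties of $\calC_g^n$ of small codimension are visible in cohomology. We pair them with $\lambda_g\lambda_{g-1}$, as Faber did for tautological classes \cite{Fab}, and we test positivity pointwise with Chern forms, as Keel and Sadun did for $\lambda_g$ \cite{KS}.

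\begin{lemma}\label{lem:pencil}
Let $C$ be a non-hyperelliptic curve of genus $g$, let $E=H^0(K_C)$, and let $N\subseteq H^0(K_C^2)$ be a subspace of dimension $c\le g-2$. There are $\omega_1,\omega_2\in E$ such that $\omega_1E+\omega_2E$ has dimension $2g-1$ and meets $N$ only in $0$.
\end{lemma}
\begin{proof}
Let $I$ be a set of $c$ general points, so that no nonzero element of $N$ vanishes on $I$. Let $\omega_1,\omega_2$ be general differentials vanishing on $I$. Then $N\cap(\omega_1E+\omega_2E)=0$.

The form $\omega_1$ is a general element of $E$. By the general position theorem, its $2g-2$ zeros are distinct, and a differential not proportional to $\omega_1$ vanishes at no more than $g-2$ of them. So $\omega_2\eta\in\omega_1E$ forces $\eta$ to be proportional to $\omega_1$. Thus $\omega_1E\cap\omega_2E$ is one-dimensional.
\end{proof}

\begin{prop}\label{prop:nonzero}
A closed irreducible subvariety $Z\subseteq\calC_g^n$ of codimension $c\le g-3$ has nonzero class in $H^{2c}(\calC^n_g)$.
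\end{prop}
\begin{proof}
Multiply $[Z]$ by a suitable power of a relatively ample class and push forward to $\M_g$. The result is a positive multiple of the class of the image of $Z$, which has codimension at most $c$. So we may assume $n=0$.

The kernel of $H^*(\Mbar_g)\to H^*(\M_g)$ is spanned by pushforwards from the normalized boundary divisors \cite[Corollaire 8.2.8]{Del}, and $\lambda_g\lambda_{g-1}$ vanishes on each of these divisors \cite[Lemma 1]{Fab}. It therefore suffices to show that
\begin{equation}\label{eq:positive}
\int_{\overline Z}\lambda_g\lambda_{g-1}\lambda_1^{g-2-c}>0.
\end{equation}
Polynomials in the Chern forms of the Hodge metric are integrable and represent the corresponding classes of the extended Hodge bundle \cite[Theorem 5.1]{Kol}. We apply this on a smooth projective generically finite cover of $\overline Z$ that has normal crossing boundary and carries a family of stable curves. It shows that \eqref{eq:positive} is the integral over $Z$ of the form $c_g\wedge c_{g-1}\wedge c_1^{g-2-c}$.

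Let $[C]$ be a smooth point of $Z$ and let $\eta_1,\dots,\eta_g$ be an orthonormal basis of $E=H^0(K_C)$. We regard quadratic differentials as cotangent vectors. Up to a positive constant, the curvature matrix of $\EE$ has entries $\sum_l(\eta_j\eta_l)\wedge\overline{(\eta_k\eta_l)}$, see \cite{Gri}. Expanding its principal minors, we find that $c_k$ is a positive multiple of
\[
\int_{\omega\in E}\ \sum_{|J|=k}\ \bigwedge_{j\in J}\sqrt{-1}\,(\eta_j\omega)\wedge\overline{(\eta_j\omega)},
\]
where the integral is taken with respect to the standard Gaussian measure on $E$. Hence $c_g\wedge c_{g-1}$ is an average of decomposable non-negative forms. It is nonzero on $T_{[C]}Z$ as soon as some $\omega_1E+\omega_2E$ restricts to a space of $2g-1$ independent linear forms on $T_{[C]}Z$.

Since $c<g-2$, a general curve in $Z$ is not hyperelliptic. At such a point, \Cref{lem:pencil} applied to the conormal space gives the required $\omega_1,\omega_2$, and $c_1$ is positive definite by Max Noether's theorem. So the integrand is non-negative on $Z$ and positive at a general point.
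\end{proof}

For the rest of the paper we put $h=g-3$, and we let
\[
\xi\colon\Mrt_{h,n+1}\times U\to\Mbar_{g,n}
\]
be the map that attaches a tail at the last marked point.

\begin{prop}\label{prop:meets}
Let $Z\subseteq\M_{g,n}$ be a closed irreducible subvariety of codimension $c\ge1$, with $g\ge3c+4$. Then $\xi^{-1}(\overline Z)$ is nonempty and of pure codimension $c$.
\end{prop}
\begin{proof}
Locally, $\xi$ is the inclusion of a smooth divisor that contains no branch of $\overline Z$. So only nonemptiness needs proof.

Fix a subsurface $\Sigma_{h,1}\subseteq\Sigma_g$ of genus $h$ with one boundary circle, and let $\Gamma^k_{h,1}\to\Gamma^k_g$ be the induced map of mapping class groups with $k\ge0$ ordered marked points. Harer's stability theorem \cite{Har}, in the range of Boldsen \cite{Bol} and Randal-Williams \cite{RW}, gives
\begin{equation}\label{eq:harer}
H_d(\Gamma^k_g,\Gamma^k_{h,1})=0\qquad\text{for }d\le(2h-2)/3.
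\end{equation}
(See \cite{Wahl} for surfaces with any number of boundary circles. Marked points are obtained from boundary circles by the Gysin sequence.)

Let $P$ be the space of tuples $(C,p,v,y_1,\dots,y_n)$, where $C$ is a smooth curve of genus $h$, $v$ is a nonzero tangent vector at $p\in C$, and the $y_i$ are arbitrary points of $C\setminus\{p\}$. Up to homotopy, $P$ and $\calC^n_g$ are the universal bundles with fibers $(\Sigma_{h,1})^n$ and $(\Sigma_g)^n$, and the inclusion of surfaces induces a map $P\to\calC^n_g$.

As in \cite{Loo}, stratify both spaces according to which of the $y_i$ coincide. The strata are classifying spaces of the groups $\Gamma^k_{h,1}$ and $\Gamma^k_g$, and the map respects their oriented normal bundles. Adding the strata one at a time and using the Thom isomorphism, we deduce from \eqref{eq:harer} that $H_d(\calC_g^n,P)=0$ for $d\le(2h-2)/3$. Since $3c\le h-1$, the map $H_{2c}(P)\to H_{2c}(\calC_g^n)$ is surjective.

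Let $Z'$ be the closure of $Z$ in $\calC^n_g$. By \Cref{prop:nonzero}, there is a compact cycle $\alpha$ in $P$ whose image has nonzero intersection number with $Z'$. Fix $(T,q)\in U$. For each small $\epsilon>0$, the map $P\to\calC^n_g$ is realized on $\alpha$, up to homotopy, by plumbing $T$ to $C$ at $p$ with parameter $\epsilon$ in the direction $v$. The resulting cycle must meet $Z'$. Lift the intersection points to $\overline Z$ and let $\epsilon\to0$. By compactness of $\alpha$, any limit point lies in $\xi(\Mrt_{h,n+1}\times\{(T,q)\})$.
\end{proof}

\section{Tails of genus three}\label{sec:tails}

\subsection{Varying the tail}
The key point is that $\xi^{-1}(\overline Z)$ is never a product. The reason is that a neighborhood of the boundary divisor does not retract onto $\M_{h,n+1}$. The first-order obstruction used below is of the same kind as the one in Keel's proof that the relative dualizing sheaf is not semiample in characteristic zero \cite[\S3]{Keel}.

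\begin{prop}\label{prop:rigid}
Let $Z\subseteq\M_{g,n}$ be a closed irreducible subvariety of codimension $c\ge1$, with $g\ge7$. Then $\xi^{-1}(\overline Z)\cap(\M_{h,n+1}\times U)$ is not of the form $W\times U$ with $W$ nonempty.
\end{prop}
\begin{proof}
Suppose that it is. Then $W$ has pure codimension $c$.

\smallskip
\emph{Step 1: coordinates.} Let $w=(C,y_1,\dots,y_n,p)$ be a smooth point of $W$. Let $D_0$ be the base of the universal deformation of $(C,y_1,\dots,y_n)$, and fix a fiber coordinate $z$ on this family near $p$. We use $D=D_0\times\Delta$ as a chart of $\M_{h,n+1}$ at $w$, where the last marked point is given by $z=p$ with $p$ in a disk $\Delta$.

After moving $w$ and shrinking $D$, we can choose coordinates $(f,u)$ on $D$, with $f=(f_1,\dots,f_c)$ and $W=\{f=0\}$, such that one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item We have $\partial f_1/\partial p\ne0$ at $w$.
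\item The function $p$ is one of the coordinates $u$, all other coordinates are pulled back from $D_0$, and the quadratic differential $df_1\in H^0(K_C^2(\sum y_i))$ does not vanish at the point $p$.
\end{enumerate}
Indeed, (I) can be arranged unless $\partial/\partial p$ is everywhere tangent to $W$. In that case $W$ is pulled back from $D_0$, and (II) holds for general $p$. Let $u_0$ be the value of $u$ at $w$.

Let $V\subseteq U$ be a small open set, and let $\zeta$ be a fiber coordinate on the universal curve over $V$, centered at the marked point. The plumbing
\[
(z-p)\,\zeta=t
\]
gives a family of stable pointed curves over a neighborhood of $\{t=0\}$ in $D\times V\times\mathbb C$. It is a universal deformation at each point of $\{t=0\}$. Let $Z_\zeta$ be the preimage of $\overline Z$. It has pure codimension $c$ and meets $\{t=0\}$ in the set $\{f=t=0\}$. So near each point $(w,b,0)$ with $b\in V$, the projection
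\[
Z_\zeta\longrightarrow\{(u,b,t)\}
\]
is a finite branched covering. The mean value of $f_1$ on its fibers is a holomorphic function
\[
A_\zeta(u,b,t)=a_\zeta(u,b)\,t+e_\zeta(u,b)\,t^2+O(t^3).
\]

\smallskip
\emph{Step 2: comparing mean values.} Let $\zeta'$ be another such coordinate. The two plumbed families are related by an isomorphism $\Phi$ of their bases, which is the identity on $\{t=0\}$ and carries $Z_\zeta$ to $Z_{\zeta'}$. Suppose that $\Phi=\mathrm{id}+t^jv+O(t^{j+1})$, where $j\ge1$ and $v$ is a vector field on $D\times V$. We claim that
\begin{equation}\label{eq:compare}
A_{\zeta'}=A_\zeta+t^j\,v(f_1)|_{f=0}+O(t^{j+1}).
\end{equation}
By continuity, we may check this near a general point $(u,b)$, where the covering is branched only along $t=0$. There $Z_\zeta$ is a union of graphs $f=\varphi_i(u,b,t^{1/N})$, with $\varphi_i$ holomorphic and zero at $t=0$.

The map $\Phi$ changes $(u,b)$ by $O(t^j)$ and changes $t$ by $O(t^{j+1})$. The derivatives of $\varphi_i$ are $O(t^{1/N})$ in $(u,b)$ and $O(t^{1/N-1})$ in $t$. So these changes alter $\varphi_i$ by $o(t^j)$. Hence $\Phi$ carries the graph of $\varphi_i$ to the graph of $\varphi_i+t^jv(f)|_{f=0}+o(t^j)$. Averaging over $i$ gives \eqref{eq:compare}.

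\smallskip
\emph{Step 3: transformation laws.} Every change of coordinate is a composite of changes of the following three kinds, with coefficients holomorphic on $V$.

First let $\zeta'=\mu\zeta$. Then $\Phi$ just replaces $t$ by $\mu t$, so
\begin{equation}\label{eq:scale}
a_{\zeta'}=\mu^{-1}a_\zeta,\qquad e_{\zeta'}=\mu^{-2}e_\zeta.
\end{equation}

Next let $\zeta'=\zeta/(1+\sigma\zeta)$. The equation $(z-p)\zeta=t$ is equivalent to $(z-p+\sigma t)\zeta'=t$, so $\Phi$ just replaces $p$ by $p-\sigma t$. By \eqref{eq:compare},
\begin{equation}\label{eq:mobius}
a_{\zeta'}=a_\zeta-\sigma\,\partial f_1/\partial p.
\end{equation}

Finally let $\zeta'=\zeta+s\zeta^3+O(\zeta^4)$. Put $x=z-p$. On the neck $x\zeta=t$, the function $x'=x\zeta/\zeta'$ satisfies $x'\zeta'=t$, and on a fixed annulus around $p$ we have
\[
x'=x-st^2x^{-1}+O(t^3).
\]
Thus the two families are assembled from the same pieces, and their gluing maps along this annulus differ by $x\mapsto x'$. They agree modulo $t^2$, and at order $t^2$ they differ by the Kodaira--Spencer class of the vector field $sx^{-1}\partial_x$. That is, $\Phi=\mathrm{id}\pm st^2v_p+O(t^3)$, where $v_p$ is the tangent vector to $D$ defined by $x^{-1}\partial_x$, the Schiffer variation at $p$. By \eqref{eq:compare},
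\begin{equation}\label{eq:schiffer}
a_{\zeta'}=a_\zeta,\qquad e_{\zeta'}=e_\zeta\pm s\,v_p(f_1).
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} View $U$ as an open subset of the universal curve over $\M_3$. A local fiber coordinate $\tau$ on $U\to\M_3$ determines the coordinate $\zeta=\tau-\tau(q)$ centered at the marked point $q$. It therefore determines local holomorphic functions $a_\zeta(u_0,\cdot)$ and $e_\zeta(u_0,\cdot)$ on $U$.

In case (I), the laws \eqref{eq:scale}, \eqref{eq:mobius} and \eqref{eq:schiffer} say that a nonzero constant multiple of $a_\zeta(u_0,\cdot)\,d\tau$ transforms as a connection form on the canonical bundle of the fibers. But $U$ contains a complete fiber, and the canonical bundle of that fiber has degree $4$, so it has no holomorphic connection.

In case (II), we have $\partial f_1/\partial p=0$, so $a_\zeta\,d\zeta$ is independent of $\zeta$. Each of its Taylor coefficients in $u$ at $u_0$ is then a holomorphic section of $\psi$ on $U$. By \Cref{lem:genus3}(i), $a_\zeta$ is identically zero. A change of the second kind only substitutes $p-\sigma t$ for $p$ in $A$, so it now leaves $e_\zeta$ unchanged. The number $v_p(f_1)$ at $w$ is a nonzero multiple of the value at $p$ of the quadratic differential $df_1$, and hence is nonzero. So \eqref{eq:scale} and \eqref{eq:schiffer} say that a constant multiple of $e_\zeta(u_0,\cdot)$ is a holomorphic family of projective connections on the fibers of $U\to\M_3$. This contradicts \Cref{lem:genus3}(ii).
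\end{proof}

\subsection{Degenerations of subvarieties}
We can now remove tails one at a time.

\begin{defn}
A stable pointed curve of compact type and genus $g$ is \emph{of type $m$} if it consists of
\begin{itemize}
\item a distinguished component of genus $g-3m$, called the \emph{core};
\item $m$ unmarked tails which, pointed by their nodes, belong to $U$; and
\item any number of rational components.
\end{itemize}
We regard the core as a curve pointed by its nodes and marked points.
\end{defn}

\begin{theorem}\label{thm:degeneration}
Let $Z\subseteq\Mrt_{g,n}$ be a closed irreducible subvariety of codimension $c$, with $g\ge3c+4$. There are integers $m\le c$ and $k$ such that every point of $\M_{g-3m,k}$ is the core of a curve of type $m$ in $\overline Z$. If $Z$ does not meet $\M_{g,n}$, then one can take $m\le c-1$.
\end{theorem}
\begin{proof}
We use induction on $c$, the case $c=0$ being clear.

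Suppose first that $Z$ does not meet $\M_{g,n}$. Then $Z$ lies in a boundary divisor $\Mrt_{g,n'}\times\Mbar_{0,n''}$, and its projection $Z'\subseteq\Mrt_{g,n'}$ is closed and irreducible of codimension at most $c-1$. Every curve in $\overline{Z'}$ becomes a curve in $\overline Z$ after a suitable stable curve of genus zero is attached. This changes neither the type nor the core, so we conclude by applying the inductive hypothesis to $Z'$.

Now suppose that $Z$ meets $\M_{g,n}$. By \Cref{prop:meets}, the set $I=\xi^{-1}(\overline Z)$ is nonempty of pure codimension $c$. We claim that there are a complete curve $B\subseteq U$ and a closed irreducible subset $R\subseteq I\cap(\Mrt_{h,n+1}\times B)$ whose projection $W\subseteq\Mrt_{h,n+1}$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $W$ has codimension $c$ and does not meet $\M_{h,n+1}$.
\item $W$ has codimension at most $c-1$.
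\end{enumerate}

If every component of $I$ has the form $W\times U$, then by \Cref{prop:rigid} no such $W$ meets $\M_{h,n+1}$. Taking $R=W\times B$ for any complete curve $B$ gives (i).

Otherwise, some component $I_0$ contains a point $(w,b)$ such that the fiber of $I_0$ over $w$ is a proper subset of $U$. By \Cref{lem:curves}, there is a complete irreducible curve $B$ through $b$ that is not contained in this fiber. Let $R$ be a component of $I_0\cap(\Mrt_{h,n+1}\times B)$ through $(w,b)$. Since the ambient space is smooth,
\[
\dim R\ge\dim\Mrt_{h,n+1}+1-c.
\]
The fiber of $R$ over $w$ is finite, so $\dim W=\dim R$. This gives (ii) and proves the claim.

As $B$ is complete, $W$ is closed. Note that $h\ge3(c-1)+4$. In case (ii), the inductive hypothesis applies to $W$. In case (i), it applies to the projection of $W$, exactly as in the first part of the proof. Either way, for some $m'\le c-1$ and some $k$, every point of $\M_{h-3m',k}$ is the core of a curve of type $m'$ in $\overline W$.

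Again because $B$ is complete, every curve in $\overline W$ becomes a curve in $\overline Z$ after a suitable tail from $B$ is attached at its last marked point. This produces curves of type $m=m'+1\le c$ with the same cores.
\end{proof}

Theorem~\ref{thmB} follows by applying \Cref{thm:degeneration} to the closure of $Z$ in $\Mrt_{g,n}$.

\section{Applications to Weierstrass loci}\label{sec:applications}

\subsection{Dimension}
Our main estimate holds for any number of marked points.

\begin{theorem}\label{thm:weights}
Let $Z\subseteq\M_{g,n}$ be an irreducible locally closed subvariety of codimension $c$, with $g\ge3c+4$. Then a general point $(C,y_1,\dots,y_n)$ of $Z$ satisfies
\[
\wt(y_1)+\dots+\wt(y_n)\le c.
\]
\end{theorem}
\begin{proof}
By \Cref{thm:degeneration}, $\overline Z$ contains a curve of type $m\le c$ whose core is a general pointed curve. Choose a one-parameter family in $Z$ that degenerates to this curve and whose general member has the generic weights. Its canonical series has adjusted Brill--Noether number $-\sum\wt(y_i)$, since $\rho(g,g-1,2g-2)=0$.

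In the limit, the aspects on the core and on the rational components have non-negative adjusted Brill--Noether number, by (a) in \Cref{subsec:lls}. By \Cref{lem:tail}, each of the $m$ tails contributes at least $-1$. So (b) gives $-\sum\wt(y_i)\ge-m\ge-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $Z$ be a component of $\M^S_{g,1}$, of codimension $c$. Either $c\ge\floor{(g-1)/3}$, or $g\ge3c+4$ and then $c\ge\wt(S)$ by \Cref{thm:weights}. This proves the lower bound.

If $\wt(S)<g/3$, then $\wt(S)\le\floor{(g-1)/3}$. Together with \eqref{eq:upper}, the lower bound then gives $c=\ewt(S)=\wt(S)$ for every component. Finally, if some component has codimension at most $(g-4)/3$, then $\wt(S)<g/3$ by \Cref{thm:weights}, and the previous case applies.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $g=2k-1$ with $k\ge3$. The pointed curves whose least positive non-gap is $k$ form a locus of codimension $g-k+1=k$ in $\M_{g,1}$, see \cite{Arb,Rau}. Their semigroups contain $k$ and $2k$. So their gaps are termwise at least
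\[
1,\ \dots,\ k-1,\ k+1,\ \dots,\ 2k-1,\ 2k+1,
\]
and their weight is at least $k+1$. The general such curve has exactly these gaps. Thus there are components of codimension $(g+1)/2$ and weight $(g+3)/2$, which are not dimensionally proper.
\end{remark}

\subsection{Closures and general members}
Knowing the dimension of every component also tells us which Weierstrass points are limits of points with a given semigroup of low weight.

\begin{cor}\label{cor:closure}
If $g\ge3\wt(S)+4$, then the closure of $\M^S_{g,1}$ in $\M_{g,1}$ is $\bigcup_{S'\succeq S}\M^{S'}_{g,1}$.
\end{cor}
\begin{proof}
The union is the closed set $D_S$ of \eqref{eq:DS}, and each of its components has codimension at most $\wt(S)$. Let $S'\succeq S$ be the semigroup at a general point of a component. By \Cref{thm:weights}, $\wt(S')\le\wt(S)$, and so $S'=S$.
\end{proof}

\begin{cor}\label{cor:unique}
Suppose $\wt(S)\ge2$ and $g\ge3\wt(S)+7$. Let $(C,y)$ be a general point of any component of $\M^S_{g,1}$. Then every Weierstrass point of $C$ other than $y$ has weight one. In particular, $\M^S_{g,1}\to\M_g$ is generically injective.
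\end{cor}
\begin{proof}
Otherwise, marking a second point of weight at least two gives a subvariety of $\M_{g,2}$ of codimension $\wt(S)+1$ on which the total weight is at least $\wt(S)+2$. This contradicts \Cref{thm:weights}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arb} E.~Arbarello, \emph{Weierstrass points and moduli of curves}, Compositio Math. \textbf{29} (1974), 325--342.

\bibitem{Bol} S.~K. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. \textbf{270} (2012), 297--329.

\bibitem{CS} A.~Contiero and K.-O. St\"ohr, \emph{Upper bounds for the dimension of moduli spaces of curves with symmetric Weierstrass semigroups}, J. Lond. Math. Soc. \textbf{88} (2013), 580--598.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{Diaz} S.~Diaz, \emph{Tangent spaces in moduli via deformations with applications to Weierstrass points}, Duke Math. J. \textbf{51} (1984), 905--922.

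\bibitem{Edi} D.~Edidin, \emph{Brill--Noether theory in codimension-two}, J. Algebraic Geom. \textbf{2} (1993), 25--67.

\bibitem{EH86} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{EH87} D.~Eisenbud and J.~Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. \textbf{87} (1987), 495--515.

\bibitem{EH89} D.~Eisenbud and J.~Harris, \emph{Irreducibility of some families of linear series with Brill--Noether number $-1$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 33--53.

\bibitem{Fab} C.~Faber, \emph{A non-vanishing result for the tautological ring of $\M_g$}, arXiv:math/9711219.

\bibitem{Gri} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem{Har} J.~Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. \textbf{121} (1985), 215--249.

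\bibitem{HM} J.~Harris and I.~Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics, vol. 187, Springer, 1998.

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem{KS} S.~Keel and L.~Sadun, \emph{Oort's conjecture for $A_g\otimes\mathbb C$}, J. Amer. Math. Soc. \textbf{16} (2003), 887--900.

\bibitem{Kol} J.~Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, 1987, pp.~361--398.

\bibitem{Kom} J.~Komeda, \emph{On primitive Schubert indices of genus $g$ and weight $g-1$}, J. Math. Soc. Japan \textbf{43} (1991), 437--445.

\bibitem{Loo} E.~Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. \textbf{5} (1996), 135--150.

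\bibitem{McM} C.~McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. \textbf{151} (2000), 327--357.

\bibitem{Pfl} N.~Pflueger, \emph{On nonprimitive Weierstrass points}, Algebra Number Theory \textbf{12} (2018), 1923--1947.

\bibitem{RW} O.~Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. \textbf{18} (2016), 1--81.

\bibitem{Rau} H.~E. Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. \textbf{12} (1959), 543--560.

\bibitem{Wahl} N.~Wahl, \emph{Homological stability for mapping class groups of surfaces}, Handbook of moduli, Vol.~III, Int. Press, 2013, pp.~547--583.

\bibitem{ZT} P.~Zograf and L.~Takhtajan, \emph{On the uniformization of Riemann surfaces and on the Weil--Petersson metric on the Teichm\"uller and Schottky spaces}, Mat. Sb. \textbf{132} (1987), 304--321.

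\end{thebibliography}

\end{document}
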